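\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Aut}{G_{aut}}
\newcommand{\QBan}{G_{aut}^+}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1: #2}\\}

\begin{document}

\title[Quantum symmetry of rank 3 graphs]{Large Rank 3 Graphs have no Quantum Symmetry outside Three Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After proving that the Petersen graph has no quantum symmetry, Schmidt asked about other strongly regular graphs. We answer this question for all but finitely many rank 3 graphs. A sufficiently large rank 3 graph has quantum symmetry if and only if it or its complement is a disjoint union of complete graphs, a rook's graph, or an affine polar graph over $\F_2$.
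\end{abstract}

\maketitle

\section*{Introduction}

The automorphism group $\Aut(\Gamma)$ of a finite graph $\Gamma$ consists of the permutation matrices that commute with its adjacency matrix $A$. A graph which is neither complete nor empty has \emph{rank 3} if this group is transitive on the vertices, on the ordered pairs of adjacent vertices, and on the ordered pairs of distinct non-adjacent vertices. Rank 3 graphs are strongly regular, and they have been classified \cite[Chapter 11]{BVM}.

Banica \cite{Ban} replaced the symmetric group by Wang's quantum group $S_n^+$ \cite{Wang} and obtained the quantum automorphism group $\QBan(\Gamma)$. A smaller version is due to Bichon \cite{Bic}. If $\QBan(\Gamma)=\Aut(\Gamma)$, then $\Gamma$ is said to have no quantum symmetry \cite{BB}.

Schmidt \cite{Pet} proved that the Petersen graph has no quantum symmetry. Following \cite{BBC}, he asked about other strongly regular graphs, in particular the Clebsch graph and the Higman--Sims graph. All three have rank 3. He later showed that the Clebsch graph has quantum symmetry \cite{Fold}, that the triangular graphs and the Hoffman--Singleton graph have none, and that the parameters of a strongly regular graph do not decide the question \cite{Dist}. Paley graphs were known to have no quantum symmetry up to order $17$ \cite{BB,Cha} and, by computer, for prime orders up to $241$ \cite{Mar}.

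The closest earlier work is by Schmidt and Yamashita \cite{SY}. They treated the much smaller class of $3$-transitive graphs, except for the polar graphs $O^-(6,q)$ with $q>3$, which they conjectured to have no quantum symmetry. In particular, they showed that the quantum automorphism groups of the affine polar graphs $VO^\pm_{2m}(2)$ are monoidally equivalent to projective orthogonal and symplectic groups.

We prove the following (Theorem \ref{main}). \emph{With finitely many exceptions, a rank 3 graph has quantum symmetry if and only if it or its complement is a disjoint union of complete graphs, a rook's graph, or a graph $VO^\pm_{2m}(2)$.} Many families are settled without any exception, among them the polar graphs, the affine polar graphs and the Paley graphs. This includes the conjecture of \cite{SY}.

As in \cite{Pet}, we first show that generators belonging to adjacent vertices commute, and then pass to non-adjacent vertices. For graphs coming from geometries, we let the quantum group act on the lines and show that it is classical on each line. For graphs defined by power residues, we use instead the arithmetic of one eigenvalue of the neighborhood of a vertex. The classification of finite simple groups enters only through the list of rank 3 graphs.

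Exceptions do occur, since the Higman--Sims graph has quantum symmetry (see \cite{SY}). We do not determine them all, and it remains open which of the sporadic rank 3 graphs have quantum symmetry.

\section{Finite graphs and rank 3 graphs}\label{graphs}

This section lists the graphs we need and their standard properties, for which we refer to \cite{BVM}.

\subsection{Finite graphs}
Graphs are finite, simple and undirected, with vertex set $V$ and adjacency matrix $A$. We write $N(y)$ for the set of neighbors of $y$ and $N_2(y)$ for the set of its non-neighbors other than $y$. The diagonal projections of $\C^V$ onto $\{y\}$, $N(y)$, $N_2(y)$ are $E^0_y$, $E^1_y$, $E^2_y$, and we put $A_y=E_y^1AE_y^1$. The all-ones matrix is $J$, and $\circ$ is the entrywise product.

A strongly regular graph is \emph{primitive} if it and its complement are connected. In that case $-1$ is not an eigenvalue, and the number $\mu$ of common neighbors of two non-adjacent vertices is positive and smaller than the degree.

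\begin{defn}
A \emph{line system} is a family of subsets of $V$, called lines, with the following properties. All lines have the same size, which is at least $3$. Two lines share at most one vertex. The pairs of distinct vertices on a common line are either exactly the adjacent pairs or exactly the non-adjacent pairs.
\end{defn}

Suppose that the lines are cliques and that, for any two lines $\ell,m$ through $y$, there are all or no edges between $\ell\setminus\{y\}$ and $m\setminus\{y\}$. This defines a graph on the lines through $y$, the \emph{residue} at $y$.

\subsection{The infinite families}
Besides the rook's graphs $K_m\square K_m$ and the triangular graphs $J(m,2)$, we need five types of graphs. In what follows, $B$ denotes the bilinear form of a quadratic form $Q$.

\smallskip\noindent\textbf{(S)} The collinearity graphs of the classical polar spaces of rank at least two other than the grids $O^+(4,q)$, the collinearity graph of the dual of the generalized quadrangle $H(4,q^2)$, the Grassmann graphs $J_q(d,2)$ with $d\geq4$, and the graphs $D_{5,5}(q)$ and $E_{6,1}(q)$.

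The lines of the geometry form a line system. The residues are edgeless graphs, grids or primitive strongly regular graphs, so they do not have the eigenvalue $-1$. Two non-adjacent vertices lie in a subspace, called a \emph{symp}, which is a polar space other than a grid and contains all common neighbors of any two of its non-adjacent vertices. In a polar space or quadrangle, the symp is the whole geometry. Each line is a line of a thick generalized quadrangle which is induced in a symp.

\smallskip\noindent\textbf{(A)} The graphs on a vector space over $\F_q$ in which $x,y$ are adjacent if $\spn{x-y}\in X$. Here $X$ is one of the following sets of projective points:
\begin{itemize}
\item a non-degenerate quadric in $\F_q^{2m}$, $m\geq2$, giving $VO^\pm_{2m}(q)$,
\item the $2\times m$ matrices of rank one, $m\geq3$, giving $H_q(2,m)$,
\item the decomposable vectors in $\bigwedge^2\F_q^5$, giving $A(5,q)$,
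\item the pure spinors in $\F_q^{16}$, giving $VD_{5,5}(q)$,
\item the Suzuki--Tits ovoid in $\F_q^4$, $q\geq8$, giving $VSz(q)$.
\end{itemize}
For $q\geq3$, the affine lines with direction in $X$ form a line system, whose residues are again edgeless graphs, grids or primitive strongly regular graphs. In the first four cases, each $v\in N_2(0)$ lies in a subspace of even dimension at least $4$ which contains $N(0)\cap N(v)$ and meets $X$ in a non-degenerate quadric. In the last case, no three points of $X$ are collinear and each plane meets $X$ in $1$ or $q+1$ points. Moreover, the tangent lines through a point fill its polar plane under a symplectic polarity.

\smallskip\noindent\textbf{(N)} The orthogonality graphs on the projective points spanned by vectors of norm one in a non-degenerate space of dimension $d$. The norm is given by a quadratic form over $\F_2$ (with $d$ even), a symmetric bilinear form over $\F_3$, or a Hermitian form over $\F_4$.

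\smallskip\noindent\textbf{(H)} The graphs $NO^\pm_{2m+1}(q)$ for $q\in\{4,8\}$. The vertices are the quadratic forms $Q$ of a given type on $\F_q^{2m}$ with a given non-degenerate bilinear form $B$. The lines are the sets $\{Q+tB(\cdot,a)^2\mid t\in\F_q\}$ with $a\neq0$ and $Q(a)=0$. Two vertices are adjacent if they lie on a line.

\smallskip\noindent\textbf{(C)} The graphs on $\F_q$ in which $x,y$ are adjacent if $x-y\in C$. Let $p$ be the characteristic, $g$ a primitive element and $C_0=\spn{g^e}$. There are three cases:
\begin{itemize}
\item Paley graphs: $q\equiv1\bmod 4$, $e=2$ and $C=C_0$,
\item Peisert graphs: $p\equiv3\bmod4$, $q=p^{2t}$, $e=4$ and $C=C_0\cup gC_0$,
\item Van Lint--Schrijver graphs: $e$ is an odd prime, $p$ is a primitive root modulo $e$, $q=p^{(e-1)t}$ and $C=C_0$.
\end{itemize}

\subsection{The classification}
The next statement follows from the work of Bannai, Kantor and Liebler, Liebeck and Saxl, Foulser and Kallaher, and Liebeck, as collected in \cite[Chapter 11]{BVM}. For the affine case see also \cite[Section 3]{Skr}, and for type (C) see \cite{Muz}.

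\begin{thm}\label{class}
Up to taking complements, all but finitely many rank 3 graphs are disjoint unions of complete graphs of equal size, rook's graphs, triangular graphs, or of type \textup{(S)}, \textup{(A)}, \textup{(N)}, \textup{(H)} or \textup{(C)}.
\end{thm}

\section{Quantum automorphism groups of finite graphs}

A \emph{magic unitary} is a square matrix of projections in a unital $C^*$-algebra whose rows and columns sum to $1$. Distinct entries in one row or column are then orthogonal.

\begin{defn}[\cite{Ban,BB}]
The algebra $C(\QBan(\Gamma))$ is the universal $C^*$-algebra generated by the entries of a magic unitary $u=(u_{xx'})_{x,x'\in V}$ with $uA=Au$. The graph $\Gamma$ has \emph{no quantum symmetry} if this algebra is commutative.
\end{defn}

It is well known that $u_{xx'}u_{yy'}=0$ unless the pairs $(x,y)$ and $(x',y')$ are of the same kind (equal, adjacent or non-adjacent). A graph and its complement have the same algebra. The maps $u_{xx'}\mapsto u_{x'x}$ and $u_{xx'}\mapsto u_{\sigma(x)x'}$ for $\sigma\in\Aut(\Gamma)$ extend to automorphisms.

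We say that vertices $x$ and $y$ \emph{commute} if $u_{xx'}$ and $u_{yy'}$ commute for all $x',y'$. This property is invariant under $\Aut(\Gamma)$. In a rank 3 graph it therefore suffices to check one adjacent and one non-adjacent pair, as observed in \cite{Dist}. Put
\[
D_y=\Big\{f\in\C^V\;\Big|\;\sum_xf(x)u_{xx'}\text{ commutes with }u_{yy'}\text{ for all }x',y'\Big\}.
\]
Then $x$ commutes with $y$ if and only if $1_{\{x\}}\in D_y$.

\begin{lem}\label{D}
The space $D_y$ consists of the functions that are constant on the cells of a partition of $V$. It contains $1_{\{y\}}$ and is invariant under $A$ and under the stabilizer of $y$ in $\Aut(\Gamma)$.
\end{lem}

\begin{proof}
Each map $f\mapsto\sum_xf(x)u_{xx'}$ is a unital $*$-homomorphism, so $D_y$ is a unital $*$-subalgebra of $\C^V$. Clearly $y$ commutes with itself. Invariance follows from $Au=uA$ and from the automorphisms above.
\end{proof}

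\section{Criteria for commutativity}

Throughout this section, $\Gamma$ is a primitive rank 3 graph.

\subsection{Matrices depending on a base vertex}
Let $\T$ be the set of families $T=(T_y)_{y\in V}$ of real $V\times V$ matrices such that
\begin{align}\label{T}
u_{yy'}(T_yu)=u_{yy'}(uT_{y'})\qquad\text{for all }y,y',
\end{align}
where $u_{yy'}$ multiplies each entry. Taking adjoints entrywise gives $(T_yu)u_{yy'}=(uT_{y'})u_{yy'}$. The set $\T$ is an algebra. It contains $A$, $J$ and the families $E^i$, which generate the Terwilliger algebras \cite{Ter}. By polynomial interpolation, it contains the spectral projections of its symmetric members.

For $y\neq z$, let
\[
W(y,z)=\{f\in\C^V\mid T_yf=T_zf\text{ for all }T\in\T\}.
\]
This space is invariant under all $T_y$. Its elements vanish at $y$, at $z$, and at the vertices adjacent to exactly one of them. Terwilliger algebras with two base vertices were applied to circulant graphs in \cite{Mar}.

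\begin{lem}\label{two}
Let $P\in\T$ be a family of orthogonal projections. If the range of $P_y$ meets $W(y,z)$ trivially for all $z\neq y$, then it lies in $D_y$.
\end{lem}

\begin{proof}
Let $z\neq y$ and consider the matrix $Y=(u_{yy'}u_{xx'}u_{zy'})_{x,x'}$. By \eqref{T} and its adjoint, $T_yY=YT_{y'}=T_zY$ for all $T\in\T$. So the columns of $Y$, and then those of $P_yY$, lie in $W(y,z)\otimes C(\QBan(\Gamma))$. Hence $P_yY=0$. Let $f$ be a real vector in the range of $P_y$ and put $b=\sum_xf(x)u_{xx'}$. We get $u_{yy'}bu_{zy'}=0$, and summing over $z\neq y$ gives $u_{yy'}b=u_{yy'}bu_{yy'}$. The right side is self-adjoint, so $b$ commutes with $u_{yy'}$.
\end{proof}

The next lemma is a version with base vertices of the fact that matrices commuting with $u$ are closed under $\circ$, see \cite{Ban,LMR}.

\begin{lem}\label{schur}
Let $S,T\in\T$.
\begin{itemize}
\item[$(i)$] If the rows of $T_y$ lie in $D_y$ for all $y$, then $(T_y\circ S_y)_y\in\T$.
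\item[$(ii)$] Put $M_{yz}=T_y\circ T_z$. If $\phi$ is a real polynomial with $\phi(M_{yz})=0$ for all $y\neq z$, then $(\phi(M_{yy}))_y\in\T$.
\end{itemize}
\end{lem}

\begin{proof}
For scalar matrices $F,G$, orthogonality in columns and rows gives
\[
((F\circ G)u)_{xx'}=(Fu)_{xx'}(Gu)_{xx'},\qquad(u(F\circ G))_{xx'}=(uF)_{xx'}(uG)_{xx'}.
\]
In $(i)$, the projection $u_{yy'}$ commutes with $(T_yu)_{xx'}$. By \eqref{T} and its adjoint, it also commutes with $(uT_{y'})_{xx'}$. So we may apply \eqref{T} to each factor.

In $(ii)$, we apply \eqref{T} to the first factor and its adjoint to the second. For $Y=(u_{yy'}u_{xx'}u_{zz'})_{x,x'}$ this gives $M_{yz}Y=YM_{y'z'}$. Hence $\delta_{yz}\phi(M_{yy})Y=\delta_{y'z'}Y\phi(M_{y'y'})$. Summing over $z$ and $z'$ yields \eqref{T} for the new family.
\end{proof}

\subsection{The action on lines}
Given a line system, put $L_y(x,z)=1$ if $x,z\neq y$ and some line contains $x,y,z$, and put $L_y(x,z)=0$ otherwise. Here $x=z$ is allowed. We call the line system \emph{admissible} if $L\in\T$. A function is \emph{balanced at $y$} if it is supported on the sets $\ell\setminus\{y\}$, where $\ell$ runs through the lines containing $y$, and has sum zero on each of them. Admissibility means that the family of projections onto the balanced functions lies in $\T$.

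\begin{lem}\label{residue}
If a line system has residues and these do not have the eigenvalue $-1$, then it is admissible.
\end{lem}

\begin{proof}
On $\C^{N(y)}$ we have $A_y+I=(A'+I)\otimes J$, where $A'$ is the adjacency matrix of the residue. So the $(-1)$-eigenspace of $A_y$ consists exactly of the balanced functions.
\end{proof}

We write $P_{x\ell'}=\sum_{x'\in\ell'}u_{xx'}$ and $P_{\ell x'}=\sum_{x\in\ell}u_{xx'}$.

\begin{lem}\label{lines}
For an admissible line system there is a magic unitary $(U_{\ell\ell'})$, indexed by the lines, with
\begin{align}\label{inc}
P_{x\ell'}U_{\ell\ell'}=1_\ell(x)U_{\ell\ell'},\qquad P_{\ell x'}U_{\ell\ell'}=1_{\ell'}(x')U_{\ell\ell'}.
\end{align}
If $y\in\ell$, then every $U_{\ell\ell'}$ commutes with every $u_{yy'}$, and $1_\ell\in D_y$.
\end{lem}

\begin{proof}
Take distinct $x,y\in\ell$ and distinct $y',z'\in\ell'$. The $(x,z')$ entry of \eqref{T} for $L$ reads $u_{yy'}P_{\ell z'}=u_{yy'}P_{x\ell'}$. So the right side does not depend on $x\in\ell\setminus\{y\}$. Abbreviate $P_x=P_{x\ell'}$. Summing over $y'\in\ell'$ gives $P_yP_x=P_yP_z$ for distinct $x,y,z\in\ell$. Together with its adjoint, this yields
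\[
P_yP_x=P_yP_z=P_xP_z=P_xP_y.
\]
Thus $U_{\ell\ell'}=P_xP_y$ is a projection that does not depend on the distinct vertices $x,y\in\ell$. Since $u_{xx'}u_{yy'}=0$ unless $x',y'$ lie on exactly one line and are distinct, we have $\sum_{\ell'}U_{\ell\ell'}=1$.

We have $U_{\ell\ell'}\leq P_{x\ell'}$ for $x\in\ell$. Since $\sum_{x'\in\ell'}P_{\ell x'}=\sum_{x\in\ell}P_{x\ell'}$ and $|\ell|=|\ell'|$, also $U_{\ell\ell'}\leq P_{\ell x'}$ for $x'\in\ell'$. These two inequalities imply \eqref{inc}. They also show that $U_{\ell\ell'}$ is dominated by the projection $P_{\ell x'}P_{\ell y'}$ obtained from the transposed construction. By symmetry the two are equal, so the columns of $U$ sum to $1$.

Let $y\in\ell$ and $\ell'\neq m'$. The product $U_{\ell\ell'}u_{yy'}U_{\ell m'}$ vanishes if $y'\notin\ell'\cap m'$. Otherwise $u_{yy'}=P_{y\ell'}P_{ym'}$, and the product is $U_{\ell\ell'}U_{\ell m'}=0$. Hence $u_{yy'}$ commutes with all $U_{\ell\ell'}$. It then commutes with $P_{\ell x'}=\sum_{\ell'\ni x'}U_{\ell\ell'}$, that is, $1_\ell\in D_y$.
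\end{proof}

It follows that $w^{\ell\ell'}=(u_{xx'}U_{\ell\ell'})_{x\in\ell,x'\in\ell'}$ is a magic unitary with unit $U_{\ell\ell'}$. Two vertices of $\ell$ commute if and only if the corresponding rows of $w^{\ell\ell'}$ commute for every $\ell'$.

For singletons we put $U_{\{z\}\{z'\}}=u_{zz'}$. If $Z,Z'$ are two lines or two singletons, then $(u1_{Z'})U_{ZZ'}=1_ZU_{ZZ'}$. Applying $A$ and multiplying the entry at $x$ by $u_{xx'}$, we obtain
\begin{align}\label{deg}
u_{xx'}U_{ZZ'}=0\quad\text{unless}\quad(A1_Z)(x)=(A1_{Z'})(x').
\end{align}

\begin{lem}\label{mark}
Let $x\neq y$ lie on a line $\ell$ of an admissible line system. Suppose that $Z_1,Z_2$ are singletons of commuting vertices, or that $Z_1$ is a line and $Z_2\subseteq Z_1$ a singleton. If $\{y\}$ is a level set of $A1_{Z_1}$ on $\ell$, and $\{x\}$ or $\{x,y\}$ is a level set of $A1_{Z_2}$ on $\ell$, then $x$ and $y$ commute.
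\end{lem}

\begin{proof}
Fix $\ell'$ and put $w=w^{\ell\ell'}$. Let $Z\in\{Z_1,Z_2\}$, let $S$ be the subset of $\ell$ on which $A1_Z=c$, and let $x'\in\ell'$. By \eqref{deg} and \eqref{inc}, the product $\sum_{t\in S}w_{tx'}U_{ZZ'}$ equals $U_{\ell\ell'}U_{ZZ'}$ if $(A1_{Z'})(x')=c$, and it is zero otherwise. Summing over $Z'$ gives
\[
\sum_{t\in S}w_{tx'}=U_{\ell\ell'}R,\qquad R=\sum_{Z':\,(A1_{Z'})(x')=c}U_{ZZ'}.
\]
The left side is self-adjoint, so $R$ commutes with $U_{\ell\ell'}$. The elements $R$ belonging to $Z_1$ commute with those belonging to $Z_2$. Hence $w_{yy'}$ commutes with $w_{xx'}$ or with $w_{xx'}+w_{yx'}$, respectively. It also commutes with $w_{yx'}$, and the claim follows.
\end{proof}

Two lines are \emph{matched} if every vertex of either line has exactly one neighbor on the other. Composing these bijections along closed chains of matched lines that start at $\ell$ gives a permutation group $\Pi(\ell)$, the \emph{group of projectivities}. We let it act on the right.

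\begin{lem}\label{hol}
Suppose that the lines of an admissible line system are cliques and that all groups $\Pi(\ell)$ are $2$-transitive. Then adjacent vertices commute.
\end{lem}

\begin{proof}
Fix $\ell,\ell'$ and write $w=w^{\ell\ell'}$, $\Pi=\Pi(\ell)$, $\Pi'=\Pi(\ell')$. We say that $t$ has \emph{type} $(g,g')\in\Pi\times\Pi'$ if $w_{x,x'}t=tw_{xg,x'g'}$ for all $x,x'$.

\step{1}{For each $g\in\Pi$, the unit $U_{\ell\ell'}$ is a sum of elements of types $(g,g')$ with $g'\in\Pi'$. The same holds with $g'$ fixed and $g$ varying.}
Let $\ell,m$ be matched and $U_{\ell\ell'}U_{mm'}\neq0$. For $x'\in\ell'$ we have $P_{\ell x'}U_{mm'}\neq0$, so $x'$ has exactly one neighbor on $m'$ by \eqref{deg}. By symmetry, $\ell',m'$ are matched. Let $z\in m$ and $z'\in m'$ be the neighbors of $x\in\ell$ and $x'\in\ell'$. We have $u_{xx'}P_{zm'}=u_{xx'}u_{zz'}=P_{x\ell'}u_{zz'}$, and hence
\[
w^{\ell\ell'}_{xx'}U_{mm'}=U_{\ell\ell'}u_{xx'}u_{zz'}U_{mm'}=U_{\ell\ell'}w^{mm'}_{zz'}.
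\]
Now let $\ell,m_1,\dots,m_j,\ell$ be a chain inducing $g$. Then
\[
U_{\ell\ell'}=\sum_{m_1',\dots,m_j'}U_{\ell\ell'}U_{m_1m_1'}\cdots U_{m_jm_j'}U_{\ell\ell'}.
\]
A non-zero term belongs to a closed chain at $\ell'$, which induces some $g'$, and the term has type $(g,g')$. The second claim follows by transposition.

\smallskip
Consider an irreducible representation of $C^*(w)$ on a Hilbert space $H$. It is contained in the restriction of a representation of the corner $U_{\ell\ell'}C(\QBan(\Gamma))U_{\ell\ell'}$. Compressing to $H$, we see that Step 1 holds for operators on $H$.

By Schur's lemma, a non-zero operator of type $\pi$ is a multiple of a unitary $\Theta_\pi$, which is unique up to a scalar. The types that occur form a subgroup $G\leq\Pi\times\Pi'$, and $\Theta$ is a projective representation of $G$. By Step 1, $G$ projects onto both factors. So $K=\{g\mid(g,1)\in G\}$ and $K'=\{g'\mid(1,g')\in G\}$ are normal in $\Pi$ and $\Pi'$. If $\Theta_{(g,1)}$ is a scalar, then the rows $x$ and $xg$ of $w$ are equal for all $x$, which forces $g=1$. The same applies to $\Theta_{(1,g')}$.

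\step{2}{The sets $\Theta_{K\times1}$, $\Theta_{1\times K'}$ and $\Theta_G$ have the same linear span.}
Let $\pi\in G$. The types with the same first component as $\pi$ form the coset $\pi(1\times K')$. By Step 1, $1=\Theta_\pi b$ for some $b$ in the span of $\Theta_{1\times K'}$. This span is a $*$-algebra, so it contains $\Theta_\pi=b^*$. The argument for $K$ is the same.

\step{3}{There is a transitive set of $g\in\Pi$ for which some $\Theta_{(g,g')}$ is a scalar.}
If $K=1$, all $\Theta_\pi$ are scalars by Step 2. Otherwise $K$ is transitive. Define a bicharacter $c$ on $K\times K'$ by
\[
\Theta_{(g,1)}\Theta_{(1,g')}\Theta_{(g,1)}^*=c(g,g')\Theta_{(1,g')}.
\]
If $c(g,\cdot)=1$, then $\Theta_{(g,1)}$ commutes with $\Theta_G$ by Step 2. So $\Theta_{([g,h],1)}$ is a scalar for all $h\in\Pi$, and $g$ lies in the center of $\Pi$, which is trivial. Therefore $K$ is abelian. In the same way, the characters $c(\cdot,g')$ are pairwise distinct.

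Let $g\in K$. Since $K$ is abelian, $\Theta_{(g,1)}$ is an eigenvector for conjugation by $\Theta_{K\times1}$. By Step 2 it is a linear combination of the $\Theta_{(1,g')}$, which are eigenvectors with distinct characters. So it is proportional to one of them, and $\Theta_{(g,g'^{-1})}$ is a scalar.

\smallskip
By Step 3, all rows of $w$ consist of the same projections on $H$. These commute, so $\dim H=1$. Thus $C^*(w)$ is commutative.
\end{proof}

\subsection{From adjacent to non-adjacent vertices}
Two distinct vertices of $N_2(y)$ are \emph{twins} if they have the same neighbors in $N(y)$.

\begin{lem}\label{finish}
If adjacent vertices commute and twins are never adjacent, then $\Gamma$ has no quantum symmetry.
\end{lem}

\begin{proof}
Let $x\in N_2(y)$ and $M=N(x)\cap N(y)$. Let $\ell$ consist of $y$, $x$ and the twins of $x$ in $N_2(y)$. Since $\C^{N(y)}\subseteq D_y$, Lemma \ref{D} gives $1_{\ell\setminus\{y\}}\in D_y$. So we are done if $|\ell|=2$.

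Let $|\ell|\geq3$. The vertices of $\ell$ are pairwise non-adjacent, and any two of them have exactly the $\mu$ vertices of $M$ as common neighbors. All sets of this kind have the same size, so any two vertices of $\ell$ give back $\ell$. Hence these sets form a line system. The rows of $T_y=E_y^2AE_y^1AE_y^2$ lie in $D_y$, and $L_y$ is the indicator of the entries of $T_y$ that are equal to $\mu$. Thus $L$ is a linear combination of entrywise powers of $T$, and $L\in\T$ by Lemma \ref{schur}$(i)$.

Choose $z_2\in N(x)\setminus M$. Then $z_2\in N_2(y)$ is not a twin of $x$, so it has a neighbor $z_1\in N(y)\setminus M$. A vertex outside $M$ has at most one neighbor on $\ell$. Hence Lemma \ref{mark} applies with $Z_i=\{z_i\}$, and $x$ commutes with $y$.
\end{proof}

\section{The quantum automorphism groups of rank 3 graphs}

We go through the five types of Section \ref{graphs} and then deduce the main theorem.

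\begin{prop}\label{S}
The graphs of type \textup{(S)} have no quantum symmetry.
\end{prop}

\begin{proof}
The line system is admissible by Lemma \ref{residue}. In a thick generalized quadrangle, disjoint lines are matched and the group of projectivities of a line is $2$-transitive \cite[Section 1.5]{VM}. So all $\Pi(\ell)$ are $2$-transitive, and adjacent vertices commute by Lemma \ref{hol}.

Suppose that $x,x'\in N_2(y)$ are adjacent twins, and let $M=N(x)\cap N(y)$. Since symps are non-degenerate polar spaces, every vertex of $M$ is non-adjacent to another vertex of $M$. In particular $x'$ lies in the symp of $x$ and $y$. There the line through $x,x'$ contains a neighbor $z$ of $y$, and $z\in M$. Every other vertex of $M$ is adjacent to $x$ and $x'$, hence to $z$. This is a contradiction, and Lemma \ref{finish} applies.
\end{proof}

\begin{prop}\label{A}
The graphs of type \textup{(A)} with $q\geq3$ and the graphs $H_2(2,m)$ with $m\geq3$ have no quantum symmetry.
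\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{finish}.

\step{1}{Adjacent vertices commute.}
Let $q\geq3$. The affine lines with direction in $X$ are admissible by Lemma \ref{residue}. We find lines $\ell=\spn a$ and $Z_1=v+\spn b$ such that the edges between them form a matching of size $q-1$.

If $X$ is not the Suzuki--Tits ovoid, work in a subspace where $X$ is a non-degenerate quadric $Q=0$. Take singular $a,b$ with $B(a,b)=1$, and $v\in\spn{a,b}^\perp$ with $Q(v)\neq0$. Then $Q(v+sb-ta)=Q(v)-st$, as required. For the ovoid, take distinct points $\spn a,\spn b\in X$ and $v\notin\spn{a,b}$. The edges correspond to the other $q-1$ points of $X$ in the plane $\spn{a,b,v}$. They form a matching because no three points of $X$ are collinear.

Exactly one $y\in\ell$ has no neighbor on $Z_1$. Let $Z_2$ consist of a vertex of $Z_1$ that has a neighbor $x\in\ell$. By Lemma \ref{mark}, $x$ and $y$ commute.

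For $H_2(2,m)$, take as lines the cosets of the three pairwise complementary subspaces $a\otimes\F_2^m$, $0\neq a\in\F_2^2$. The graph on $N(y)$ is $K_3\square K_{2^m-1}$. The balanced functions belong to its eigenvalues $1$ and $-2$, and their orthogonal complement belongs to $2^m$ and $2^m-3$. So the line system is admissible. A vertex off a line has exactly two neighbors on it. Hence Lemma \ref{mark} applies to two lines $\ell,Z_1$ through $y$ and a singleton $Z_2\subseteq Z_1\setminus\{y\}$.

\step{2}{There are no twins.}
Let $v,v'\in N_2(0)$ have the same set $M$ of neighbors in $N(0)$. Suppose first that $v$ and $M$ lie in a subspace where $X$ is a non-degenerate quadric $Q=0$. It also contains $v'$, since $x\in M$ implies $v'-x\in M$. For singular $a$ in this subspace, $ta\in M$ if and only if $tB(a,v)=Q(v)$. So $B(a,v)/Q(v)=B(a,v')/Q(v')$. The singular vectors span the subspace, so $v/Q(v)=v'/Q(v')$. Applying $Q$ gives $Q(v)=Q(v')$, hence $v=v'$.

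For the ovoid, a point $\spn a\in X$ contains one vector of $M$ if $\spn{a,v}$ is a secant and none if it is a tangent. So $M$ determines the polar plane of $\spn v$, and $v'=cv$ for a scalar $c$. Then $cM=M$, which forces $c=1$.
\end{proof}

\begin{prop}\label{N}
For large $d$, the graphs of type \textup{(N)} have no quantum symmetry.
\end{prop}

\begin{proof}
Write $h$ for the bilinear or Hermitian form, linear in the first variable. We use the standard fact that the values of up to three independent linear forms become equidistributed on the vectors of norm one as $d\to\infty$. The vertices on the projective line through two non-adjacent vertices are pairwise non-adjacent. Their number is $3$, $3$, $4$ for $q=2$, $3$, $4$. These sets form a line system. For $x,x'\in N_2(y)$, the $(x,x')$ entry of $S_y=E^2_yAE^1_yAE^2_y$ is the number of vertices in $\spn{y,x,x'}^\perp$.

\step{1}{The line system is admissible for $q=2$.}
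If $x,x'\in N_2(y)$ are not on one line through $y$, then $\spn{y,x,x'}$ is the orthogonal sum of the anisotropic plane $\spn{y,x}$ and the span of a singular vector. This vector is $x+x'$ if $h(x,x')=0$ and $x+x'+y$ otherwise. By Witt's theorem, $S_y(x,x')$ is the same for all such pairs. It is smaller than the value $\mu$ taken on the other pairs. So $L$ is a linear combination of $S$ and $E^2JE^2$.

\step{2}{The line system is admissible for $q=3,4$.}
Fix a vector of norm one for $y$. Each $x\in N_2(y)$ has a unique representative $x=y+v$ with $v\in y^\perp$ isotropic and non-zero. For $x'=y+v'$, let $R_y(x,x')=1$ if $h(v,v')=0$, that is, if $h(x,x')=1$. All other entries of $R_y$ are zero.

Let $\nu_i$ be the number of vectors of norm one in the orthogonal complement of $i$ mutually orthogonal hyperbolic planes in $y^\perp$. Then $(q-1)S_y(x,x')$ equals $\nu_1$ if $h(v,v')\neq0$. It equals $q^2\nu_2$ if $v,v'$ are orthogonal and independent, and $q\nu_1$ if they are dependent. Hence
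\[
L+\beta R\in\T,\qquad\beta=\frac{q^2\nu_2-\nu_1}{q\nu_1-q^2\nu_2}.
\]
A non-degenerate space of dimension $j$ has $3^{j-1}+O(3^{j/2})$ vectors of norm one for $q=3$, and $(4^j-(-2)^j)/2$ for $q=4$. So $\beta^2=O(3^{-d})$ for $q=3$, and $\beta^2=4^{3-d}$ for $q=4$.

Put $L'=L-E^2$, $T=L'+\beta(R-E^2)\in\T$ and $M_{yz}=T_y\circ T_z$. With representatives normalized at $y$, the entry of $R_y\circ R_z$ at $x,x'\in N_2(y)\cap N_2(z)$ is $1$ exactly if $h(x,x')=1$ and $h(x,z)=h(x',z)$. So this matrix is block diagonal with respect to the sets
\[
\Phi_c=\{x\in N_2(y)\cap N_2(z)\mid h(x,z)=c\},\qquad c\in\F_q^*.
\]
Expand the condition $h(x,x')=1$ in additive characters $\eta$. For $\eta\neq1$, the matrix $(\eta(h(x,x')))$ on $\F_q^d$ has norm $q^{d/2}$. So each block is $J/q+O(q^{d/2})$ in operator norm. The mixed terms in $M_{yz}$ have norm $O(|\beta|)$, since $L'$ has at most two non-zero entries per row. Therefore, uniformly in $y$ and $z$,
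\begin{align}\label{M}
M_{yz}=L_y'\circ L_z'+\frac{\beta^2}q\bigoplus_cJ_{\Phi_c}+o(1).
\end{align}

The matrix $M_{yy}=(1+2\beta)L'_y+\beta^2(R_y-E_y^2)$ is supported on $N_2(y)$, and it acts as $-(1+\beta)^2$ on the balanced functions. By \eqref{M}, its eigenvalues on their orthogonal complement in $\C^{N_2(y)}$ are at least $q-2-o(1)$.

Now let $y\neq z$. If $q=3$, then $L_y'\circ L_z'=0$, so $M_{yz}\geq-o(1)$. In this case put $\Omega=(-\infty,-1/2)$. If $q=4$, then $\|L_y'\circ L_z'\|\leq1$ and $|\Phi_c|=(1/2+o(1))4^{d-2}$, so $\|M_{yz}\|\leq3/2+o(1)$. In this case put $\Omega=(7/4,\infty)$. Let $\phi$ be a polynomial that agrees with $1_\Omega$ on the spectra of all $M_{yz}$ and $M_{yy}$. For large $d$, we have $\phi(M_{yz})=0$ for $y\neq z$, while $\phi(M_{yy})$ is $E_y^2-L_y/2$ or $L_y/3$, respectively. Lemma \ref{schur}$(ii)$ gives $L\in\T$.

\step{3}{There is no quantum symmetry.}
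Let $z,z'\in N(y)$ be distinct. The projective line $\spn{y,z}$ contains no third vertex, so $y,z,z'$ are independent. Hence some vertex $x$ is orthogonal to $z$ but not to $y$ or $z'$. Let $\ell$ be the line through $x$ and $y$. By Lemmas \ref{lines} and \ref{D} we have $A1_\ell\in D_y$, and this function separates $z$ from $z'$. Thus adjacent vertices commute.

If $x,x'\in N_2(y)$ are not on one line through $y$, some vertex is orthogonal to $x$ and $y$ but not to $x'$. So twins lie on a line and are non-adjacent. Lemma \ref{finish} completes the proof.
\end{proof}

\begin{prop}\label{H}
For $m\geq3$, the graphs of type \textup{(H)} have no quantum symmetry.
\end{prop}

\begin{proof}
Fix a vertex $Q$ and identify $Q+B(\cdot,v)^2$ with $v$. Put $\wp(t)=t+t^2$. The vertices are then the vectors $v$ with $Q(v)\in\wp(\F_q)$. Distinct vertices $v,v'$ are adjacent if and only if $Q(v)+Q(v')=\wp(B(v,v'))$. So $N(0)$ consists of the non-zero singular vectors, and the lines through $0$ are their spans.

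\step{1}{The line system is admissible.}
On $N(0)$ we have $A_0+I=G_0+G_1$, where $G_i$ is the matrix of the relation $B(v,v')=i$. The matrix $G_0$ annihilates the balanced functions.

The entry $G_1^2(v,v')$ counts the singular $x$ with $B(v,x)=B(v',x)=1$. It is $q^{2m-2}$ for $v'=v$ and zero for the other multiples of $v$. For independent $v,v'$ it depends only on whether $b=B(v,v')$ vanishes. For $b=0$ this is Witt's theorem. For $b\neq0$ the entry is the number of vectors in $\spn{v,v'}^\perp$ with $Q=1/b$, which does not depend on $b$ since every scalar is a square. So $G_1^2-q^{2m-2}I$ also annihilates the balanced functions.

On functions that are constant on the lines through $0$, the matrix $A_0+I$ acts as $(q-2)(A'+I)+J$, where $A'$ belongs to the polar graph of $Q$. Its eigenvalues there are $\pm(q-2)q^{m-1}$, $\mp(q-2)q^{m-2}$, and one that exceeds $q^{m-1}$. Hence the balanced functions form exactly the $q^{2m-2}$-eigenspace of $(A_0+I)^2$.

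\step{2}{There are no twins, and adjacent vertices commute.}
Let $v\in N_2(0)$ and let $a\neq0$ be singular. If $B(a,v)=0$, then $v$ has no neighbor on $\spn a$. Otherwise it has two, and they differ by $a/B(a,v)$. The singular vectors span the space, so there are no twins.

The functions $A1_{\spn a}$ lie in $D_0$, and $v^\perp$ is spanned by singular vectors. Hence $1_Y\in D_0$, where $Y=\spn v\cap N_2(0)$. Let $x\in N(0)$ with $b=B(x,v)\neq0$. For $c\neq0$, the vector $cv$ is a vertex adjacent to $x$ if and only if $c(Q(v)+b^2)=b$. So $x$ has no neighbor in $Y$ exactly if $b^2=Q(v)$. If $B(a,v)\neq0$, this holds for exactly one $x\in\spn a\setminus\{0\}$. By Lemma \ref{D}, this $x$ commutes with $0$. Now Lemma \ref{finish} applies.
\end{proof}

For type (C) we use Lemma \ref{two}. The first proof counts the zeros of a polynomial, in the spirit of Carlitz's determination of the classical automorphisms \cite{Car}. Multiplicative characters are extended by $\chi(0)=0$, and $\zeta$ is a primitive complex $(q-1)$-th root of unity.

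\begin{prop}\label{Paley}
The Paley graphs have no quantum symmetry.
\end{prop}

\begin{proof}
Let $\chi$ be the quadratic character and $S=2A+I-J=(\chi(x-x'))$. Fix a prime $\mathfrak p$ of $\Q(\zeta)$ above $p$ and identify its residue field with $\F_q$. Let $\psi$ be the character with $\psi(t)\equiv t^{-1}\bmod\mathfrak p$. Then $\psi1_C$ is an eigenvector of $E^1_0SE_0^1$ with eigenvalue
\[
\theta=\tfrac12\sum_{t\neq0}\psi(t)(1+\chi(t))\chi(1-t)\equiv\tfrac12\sum_{t\neq0}t^{-1}\big(1+t^{\frac{q-1}2}\big)(1-t)^{\frac{q-1}2}=-\tfrac14 .
\]
So $\theta$ is a unit at $\mathfrak p$.

Suppose that a $\theta$-eigenvector $f\neq0$ lies in $W(0,z)$. Then $Sf\in W(0,z)$. So $Sf$ vanishes at $0$, at $z$, and at the $(q-1)/2$ other points $x$ with $\chi(x)\neq\chi(x-z)$. These conditions and the eigenvalue equation are linear over $\Q(\zeta)$. They therefore have a solution $f$ which is $\mathfrak p$-integral and non-zero modulo $\mathfrak p$. The reduction of $Sf$ is the polynomial $\sum_tf(t)(x-t)^{(q-1)/2}$. It is non-zero since $Sf=\theta f$ on $C$. But it has $(q+3)/2$ zeros, which exceeds its degree.

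By Lemma \ref{two}, $\psi1_C\in D_0$. As $\psi$ is injective, adjacent vertices commute. The graph is isomorphic to its complement, so non-adjacent vertices commute too.
\end{proof}

In the two remaining families $q=r^2$ is a square. Besides the usual Weil bound over $\F_q$, we need the following form of it over $\F_r$ (compare \cite{Wan}). Let $\bar f$ be the conjugate of $f\in\F_q[t]$ over $\F_r$, and let $\chi_i$ be characters of $\F_q^*$. Suppose that $\chi_1\neq1$ and that $f_1$ has a simple root $\xi$ which is not a root of $f_2,\dots,f_k$ or of $\bar f_1,\dots,\bar f_k$. Then
\begin{align}\label{weil}
\Big|\sum_{\rho\in\F_r}\prod_i\chi_i(f_i(\rho))\Big|\leq2\sqrt r\sum_i\deg f_i.
\end{align}
Indeed, $F\mapsto\prod_i\chi_i\big(\prod_{f_i(\alpha)=0}F(\alpha)\big)$, with roots counted by multiplicity, is a Dirichlet character of $\F_r[t]$ modulo $\prod f_i\bar f_i$. Its component at $\xi$ is $\chi_1$ composed with the norm from $\F_r(\xi)=\F_q(\xi)$ to $\F_q$, so it is non-trivial. Weil's theorem bounds its sum over the monic linear polynomials, and this gives \eqref{weil}.

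\begin{prop}\label{cyc}
For large $q$, the Peisert graphs and the Van Lint--Schrijver graphs have no quantum symmetry.
\end{prop}

\begin{proof}
We have $e=O(\log q)$, and $C$ is a union of $j\leq2$ cosets $\gamma C_0$ with $j/e\leq1/2$. Below, $\chi$ runs through the characters with $\chi^e=1$. We use that integers $k\leq q$ have at most $q^{o(1)}$ divisors and satisfy $\varphi(k)\geq kq^{-o(1)}$.

\step{1}{If an eigenvalue of $A_0$ has degree greater than $2er$ over $\Q$, then its eigenspace lies in $D_0$.}
Conjugate eigenvalues have equal multiplicities, so the eigenspace has dimension $d<(q-1)/(4er)$. It is invariant under $C_0$. So each $f\neq0$ in it is a linear combination of at most $ed$ characters of $\F_q^*$. Let $z\neq0$ and $\chi\neq1$. The bound $r$ for Jacobi sums and the Cauchy--Schwarz inequality give
\[
\Big|\sum_x|f(x)|^2\chi(x-z)\Big|\leq\frac{edr}{q-1}\|f\|^2<\frac14\|f\|^2 .
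\]
The function $1_C$ is a combination of the $e$ characters $\chi$ with coefficients of modulus at most $j/e$. Hence $\sum_x|f(x)|^21_C(x-z)<\|f\|^2$. So $E^1_zf\neq f=E_0^1f$, and $f\notin W(0,z)$. The claim follows from Lemma \ref{two}.

\smallskip
Put $k=|C_0|$. For a faithful character $\psi$ of $C_0$, let $H_\psi$ be the $j$-dimensional space of functions on $C$ with $f(\lambda x)=\psi(\lambda)f(x)$ for $\lambda\in C_0$. The matrix $A_0$ acts on $H_\psi$ by a matrix over $\Q(\zeta)$ with trace
\[
\tau(\psi)=\sum_{\lambda\in C_0}\psi(\lambda)\sum_\gamma1_C(\gamma(1-\lambda))=\hat s(\psi)-c_1.
\]
Here $c_\chi=|\sum_\gamma\chi(\gamma)|^2/e$ and
\[
s(\lambda)=\sum_{\chi\neq1}c_\chi\chi(1-\lambda),\qquad\hat s(\psi)=\sum_{\lambda\in C_0}s(\lambda)\psi(\lambda).
\]
The function $s$ takes rational values. All $c_\chi$ lie in $[0,1]$, and $c_\chi\geq1/e$ for some $\chi\neq1$.

An element $a$ of the Galois group $\mathcal G=(\Z/(q-1))^*$ of $\Q(\zeta)$ maps $\hat s(\psi)$ to $\hat s(\psi^a)$. Writing $\operatorname{Mob}$ for the M\"obius function, we have
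\begin{align}\label{K}
K(a):=\frac1k\sum_{\psi\text{ faithful}}\hat s(\psi^a)\overline{\hat s(\psi)}=\sum_{d\mid k}\frac{\operatorname{Mob}(d)}d\sum_{h^d=1}I(a,h),
\end{align}
where $h\in C_0$ and $I(a,h)=\sum_{\lambda\in C_0}s(\lambda)s(h\lambda^a)$. The sum $I(a,h)$ is a combination, with bounded coefficients, of at most $e^3$ sums
\begin{align}\label{sum}
\sum_{\lambda\in\F_q^*}\chi_0(\lambda)\chi_1(1-\lambda)\chi_2(1-h\lambda^a),\qquad\chi_1,\chi_2\neq1.
\end{align}
We say that $a$ has \emph{height at most $b$} if $aa_2\equiv a_1\bmod(r-1)$ for positive integers $a_1,a_2\leq b$ prime to $p(q-1)$. We call $a$ \emph{degenerate} if $\gcd(a-1,q-1)$ or $\gcd(ar-1,q-1)$ exceeds $q^{31/32}$. There are at most $q^{1/32+o(1)}$ degenerate elements.

\step{2}{We have $K(1)\geq q^{1-o(1)}$. If $a$ is non-degenerate of height at most $r^{1/4}$, then $|K(a)|\leq q^{31/32+o(1)}$.}
For $a=1$, the sum \eqref{sum} is $O(\sqrt q)$ unless $h=1$, $\chi_0=1$ and $\chi_2=\bar\chi_1$. So $K(1)$ differs from $\varphi(k)\sum_{\chi\neq1}c_\chi^2$ by at most $q^{1/2+o(1)}$.

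For the second claim, we may take $a_1,a_2$ coprime. In \eqref{sum}, replace $\lambda$ by $\lambda\rho^{a_2}$ and average over $\rho\in\F_r^*$. With $\beta=h\lambda^a$, the sum is at most
\[
\frac1{r-1}\sum_{\lambda\in\F_q^*}\Big|\sum_{\rho\in\F_r^*}\chi_0(\rho)^{a_2}\chi_1(1-\lambda\rho^{a_2})\chi_2(1-\beta\rho^{a_1})\Big|
\]
in absolute value. Set aside the at most $2r$ values of $\lambda$ for which $\lambda$ or $\beta$ lies in $\F_r$. For the others, each of $1-\lambda t^{a_2}$ and $1-\beta t^{a_1}$ is squarefree and prime to its own conjugate.

If $a_1\neq a_2$, the larger exponent is at least $3$, since both are odd. The polynomial of larger degree shares at most one root with the other polynomial and at most one with its conjugate. So \eqref{weil} applies. If $a_1=a_2=1$, then \eqref{weil} applies unless $\lambda\in\{\beta,\beta^r\}$. As $a$ is non-degenerate, this excludes at most $2q^{31/32}$ further values of $\lambda$. Altogether, \eqref{sum} is $O(qr^{-1/4}+q^{31/32})$, and \eqref{K} gives the claim.

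\step{3}{For faithful $\psi$, some eigenvalue of $A_0$ on $H_\psi$ has degree greater than $2er$.}
Suppose not. Then $\tau(\psi)=\theta_1+\theta_2$, where $\theta_1,\theta_2\in\Q(\zeta)$ have degree at most $2er$. This is clear if the eigenvalues lie in $\Q(\zeta)$, taking $\theta_2=0$ for $j=1$. Otherwise the characteristic polynomial is the minimal polynomial over $\Q(\zeta)$ of an eigenvalue $\theta$. Every automorphism of $\overline\Q$ fixing $\theta$ then fixes this polynomial. So $\tau(\psi)\in\Q(\theta)$, and we take $\theta_1=\tau(\psi)$, $\theta_2=0$.

The stabilizer $\mathcal G_i$ of $\theta_i$ has index at most $2er$ in $\mathcal G$. There are $r^{1/8-o(1)}$ primes below $r^{1/8}$ that do not divide $p(q-1)$. Each is the residue modulo $r-1$ of $\varphi(q-1)/\varphi(r-1)\geq r^{1-o(1)}$ elements of $\mathcal G$. Some coset of $\mathcal G_i$ contains at least $r^{1/8-o(1)}$ of these elements. Dividing by one of them, we find at least $q^{1/16-o(1)}$ elements of $\mathcal G_i$ of height at most $r^{1/8}$.

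So we can choose such elements $a\in\mathcal G_1$ and $b\in\mathcal G_2$ with $a$, $b$ and $ab$ non-degenerate. All three have height at most $r^{1/4}$. Since $a$ fixes $\theta_1$ and $b$ fixes $\theta_2$, we have
\[
\hat s(\psi)+\hat s(\psi^{ab})=\hat s(\psi^a)+\hat s(\psi^b).
\]
By Galois conjugation this holds for all faithful $\psi$. Hence $K(1)+K(ab)=K(a)+K(b)$, which contradicts Step 2.

\step{4}{There is no quantum symmetry.}
By Steps 1 and 3, $D_0$ contains a non-zero $f\in H_\psi$. It is injective on each coset of $C_0$ on which it is non-zero. The stabilizer of $0$ permutes the cells of $D_0$ inside $C$ transitively. So these cells are singletons, or $\Gamma$ is a Peisert graph and they are the sets $\{\lambda,c\lambda\}$, $\lambda\in C_0$, for some $c\in gC_0$. In the second case, the automorphism $x\mapsto gx^p$ maps $\{1,c\}$ to $\{gc^p,g\}$, where $gc^p\in C_0$. This forces $c^{p+1}=1$. Then $c$ is a $(p-1)$-th power in $\F_{p^2}$, hence a square, contradicting $c\in gC_0$. Thus adjacent vertices commute.

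For distinct non-zero $x,x'$, the Weil bound gives
\[
\sum_t1_C(t)1_C(t-x)\big(1-1_C(t-x')\big)\geq\frac q{2e^2}-O(\sqrt q)>0.
\]
So there are no twins, and Lemma \ref{finish} applies.
\end{proof}

It remains to put the families together.

\begin{thm}\label{main}
There is a number $n_0$ with the following property. A rank 3 graph on at least $n_0$ vertices has quantum symmetry if and only if it or its complement is
\begin{itemize}
\item[$(i)$] a disjoint union of complete graphs,
\item[$(ii)$] a rook's graph $K_m\square K_m$, or
\item[$(iii)$] an affine polar graph $VO^\pm_{2m}(2)$.
\end{itemize}
For all other rank 3 graphs $\Gamma$ on at least $n_0$ vertices, $\QBan(\Gamma)=\Aut(\Gamma)$.
\end{thm}

\begin{proof}
The graphs in $(i)$--$(iii)$ on at least $16$ vertices are known to have quantum symmetry. See \cite[Theorem 3.1]{SY} and the references given there, where their quantum automorphism groups are also described.

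By Theorem \ref{class}, every other sufficiently large rank 3 graph is, up to taking the complement, triangular or of type (S), (A), (N), (H) or (C). The triangular graphs $J(m,2)$ with $m\geq5$ have no quantum symmetry by \cite{Dist}. Apart from the graphs in $(iii)$, Propositions \ref{S}--\ref{cyc} cover all graphs of the five types except $A(5,2)$, $VD_{5,5}(2)$, and finitely many graphs of types (N), (H) and (C). We choose $n_0$ larger than the orders of these graphs and of the exceptions in Theorem \ref{class}.
\end{proof}

\end{document}
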